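\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\T}{{\cal T}}
\newcommand{\Tt}{\tilde{\cal T}}
\newcommand{\A}{{\cal A}}
\newcommand{\E}{{\cal E}}
\newcommand{\V}{{\cal V}}
\newcommand{\Dom}{{\cal D}}
\newcommand{\F}{{\cal F}}
\newcommand{\N}{{\cal N}}
\newcommand{\del}{\partial}
\newcommand{\dt}{\delta}
\newcommand{\eps}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\z}{\zeta}
\newcommand{\Pt}{\tilde\Pi}
\newcommand{\ft}{\tilde f}
\newcommand{\gt}{\tilde g}
\newcommand{\mm}{{\sf m}}
\newcommand{\kk}{{\sf k}}
\newcommand{\no}{{\sf n}}
\newcommand{\MNO}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\Large\bf Exact operator analysis of conformal invariance\\[1ex]
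for superstrings in type IIB R-R pp-waves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{3ex}
\centerline{\bf Abstract}
\bigskip

In arXiv:0907.2155 dynamical supersymmetry was used to show that certain integrals of the Virasoro anomaly terms vanish for superstrings in the maximally supersymmetric R-R plane-wave in semi-light-cone gauge. Here we compute the local anomaly terms exactly, with no use of supersymmetry and no rule for ordering them or for taking limits. The R-R fluxes and the dilaton may depend arbitrarily on $x^+$, and the profile of the metric may be any polynomial in the transverse coordinates. We construct a space of states on which the regularized energy-momentum (EM) tensor converges in norm, to a limit that does not depend on the shape of the cutoff. The limit generates two commuting Virasoro algebras with $c=26$ if and only if the supergravity equation holds. For plane-waves this is an operator identity on an invariant domain, while for profiles of higher degree it holds for matrix elements. For every on-shell plane-wave of this class we also construct a similarity transformation that reduces the transverse part of the EM tensor to the light-cone Hamiltonian and momentum.

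\newpage
\tableofcontents

\section{Introduction}
\label{s:intro}

In \cite{m2} Mukhopadhyay examined the conformal invariance of Green-Schwarz superstrings in the type IIB R-R plane-wave \cite{pw}, working in semi-light-cone gauge \cite{bm}.\footnote{Conformal invariance of R-R pp-waves has been argued by other methods in \cite{hybrid,rt}. An operator treatment with NS-NS flux is given in \cite{cy}.} The problem had been posed by Kazama and Yokoi \cite{ky}. Computing equal time commutators, they found that the Virasoro algebra closes with phase-space normal ordering (PNO), but not with the massless normal ordering (MNO) used in flat space. It was then argued in \cite{m1} that the MNO vacuum should be kept and only the interaction should be ordered by PNO. The local anomaly terms of the resulting energy-momentum (EM) tensor turned out to be ambiguous, and they cancel if one orders them by PNO before removing the cutoff. The analysis of \cite{m2} avoids this rule by using the dynamical supercharges. It applies to one on-shell background, determines only integrals of the anomaly terms, and requires two limits to be taken in a given order.

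These computations do not specify the states on which two EM tensors can be multiplied. The Fock states of finite level will not do. The fermion mass term creates pairs $S_{-n}\tilde S_{-n}$ with an amplitude independent of $n$, so it takes the MNO vacuum to a vector of infinite norm.

In this work we construct suitable states, by a Bogoliubov transformation that depends on the longitudinal fields. On them the cutoff can be removed from each EM tensor separately, and the commutator has a definite value. We compute it for pp-waves with arbitrary $x^+$-dependent null R-R fluxes and dilaton and with a polynomial profile, on or off shell. The anomaly is proportional to the supergravity equation, with no higher corrections. For the background of \cite{m2} our EM tensor is the one used there, and all three anomaly terms vanish locally. Off shell we confirm one of the three terms found in \cite{m1} and obtain different values for the other two. Finally we map the on-shell plane-wave theory to light-cone gauge by a similarity transformation. Transformations of this kind were constructed for flat space in \cite{sim}.

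Two ideas are taken from other subjects. The first is to view the longitudinal fields as the embedding of a Cauchy slice, as in the parametrized field theory of Kucha\v r and of Torre and Varadarajan \cite{pft}. The second comes from the work of Mickelsson and Langmann on fermions in external gauge fields \cite{mick}. There one conjugates by a field dependent unitary to soften pair creation, after which the Schwinger term is a boundary term in momentum space (see also \cite{cfnw}).

The EM tensor is defined in subsection \ref{ss:def}, its anomaly is computed in subsection \ref{ss:Vir}, and the map to light-cone gauge is given in subsection \ref{ss:lc}. Section \ref{s:reg} proves that the cutoff can be removed. The appendices contain the conventions, the longitudinal and classical parts of the algebra, and the construction of the Bogoliubov transformation.

\section{Operator analysis}
\label{s:op}

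We consider the string frame metric
\begin{equation}
ds^2=2dx^+dx^-+K(x^+,\vec x)(dx^+)^2+d\vec x^{\,2},
\end{equation}
with a dilaton $\Phi(x^+)$ and null R-R fluxes that depend only on $x^+$. The profile $K$ is a polynomial in $\vec x$, and all dependence on $x^+$ is smooth. We speak of a plane-wave when $K$ has degree at most two. In such backgrounds the gauge fixed action is quadratic in the fermions \cite{rt,mms}, and the fluxes enter through a real $8\times8$ mass matrix $M(x^+)$, which we leave arbitrary.\footnote{Up to signs that depend on conventions, $M={1\over4}e^\Phi(F_++{1\over2}F_{+IJ}\s^{IJ}+{1\over48}F_{+IJKL}\s^{IJKL})$. Then $\tr MM^T=e^{2\Phi}({1\over2}F_+^2+{1\over4}F_{+IJ}^2+{1\over96}F_{+IJKL}^2)$, which is the source of $R_{++}+2\nabla_+\nabla_+\Phi$.} The only nontrivial supergravity equation is $E=0$, where
\begin{equation}
E(x^+,\vec x)=-\tfrac12\vec\del^{\,2}K+2\ddot\Phi-\tr MM^T ,
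\label{E}
\end{equation}
and a dot denotes $d/dx^+$. The background of \cite{m2} has $K=-\mu^2\vec x^{\,2}$, $M=\mu\s^{1234}$ and $\Phi=0$.

We use the fields of \cite{m2} in units $\alpha'=2$, fix $p^+>0$, and write $\oint=\int_0^{2\pi}{d\s\over2\pi}$. The remaining conventions are collected in appendix \ref{a:conv}.

\subsection{Definition of EM tensor}
\label{ss:def}

Let $r$ be any real even Lipschitz function with $r(0)=1$, such that $r$ and its derivative decay faster than any power. A subscript $\eps$ on a transverse field means that its $n$-th mode is multiplied by $r_n=r(\eps n)$. The choice $r(x)=e^{-|x|/2}$ gives the damped propagator of \cite{m1,m2}. The longitudinal fields need no cutoff. The theory is defined by
\begin{align}
\T_\eps&=\MNO{\Pi^+\Pi^-}-\tfrac12\del^2\ln\Pi^++1-\del_-^2\Phi
+\tfrac12\MNO{\Pi^I_\eps\Pi^I_\eps}-\tfrac i2\MNO{S_\eps\del S_\eps}+\dt\T_\eps,\nonumber\\
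\Tt_\eps&=\MNO{\Pt^+\Pt^-}-\tfrac12\del^2\ln\Pt^++1-\del_+^2\Phi
+\tfrac12\MNO{\Pt^I_\eps\Pt^I_\eps}+\tfrac i2\MNO{\tilde S_\eps\del\tilde S_\eps}+\dt\T_\eps,\label{T}\\
\dt\T_\eps&=-\tfrac12\chi^2\MNO{K(X^+,\vec X_\eps)}+i\chi\,S_\eps M\tilde S_\eps+\ell_\eps\,\chi^2\tr MM^T .\nonumber
\end{align}
Colons denote MNO, $\chi=(\Pi^+\Pt^+)^{1/2}$ and $\ell_\eps=\sum_{n>0}r_n^2/n$. The functions $M$ and $\Phi$ are evaluated at $X^+(\s)$. The dilaton enters through the usual improvement terms
\begin{equation}
\del_-^2\Phi=\ddot\Phi\,(\Pi^+)^2-\dot\Phi\,\del\Pi^+,\qquad
\del_+^2\Phi=\ddot\Phi\,(\Pt^+)^2+\dot\Phi\,\del\Pt^+ .
\end{equation}
Wick's theorem gives $\MNO{K}=e^{-\ell_\eps\vec\del^{\,2}}K$. If $\Phi=0$ and $E=0$, the last term of $\dt\T_\eps$ therefore just undoes the ordering of the first. In that case (\ref{T}) has the unordered (PNO) interaction of \cite{m1,m2}, with no counterterm.

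We smear with a pair $\z=(f,\ft)$ of trigonometric polynomials, and let $\eta=(g,\gt)$ be a second pair. Define
\begin{gather}
G_\eps(\z)=\oint(f\T_\eps+\ft\Tt_\eps),\qquad
\nu_\z=f+\ft,\qquad \lambda_\z=\ft'-f',\nonumber\\
[\z,\eta]=(fg'-f'g,\ \ft'\gt-\ft\gt').
\end{gather}
The contribution of the first terms in (\ref{T}) is called $W(\z)$. It acts on functions of $X^+,\Pi^+,\Pt^+$ as the derivation $\dt_\z=i[W(\z),\,\cdot\,]$. As usual in this gauge, such functions are expanded in the oscillators $\Pi^+_n,\Pt^+_n$ with $n\ne0$. We call any such expansion a \emph{series}.

The transverse Hilbert space is the MNO Fock space, including the zero modes. It has dense subspaces $\Dom\subset\F$, on which all powers of the free energy and of the particle number, respectively, are defined. We write $\V(\Dom)$ and $\V(\F)$ for the longitudinal Fock space with coefficients in these subspaces. Convergence of states means convergence of every coefficient in Hilbert norm, together with its $x^+$-derivatives, locally uniformly in $x^+$.

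\medskip\noindent{\bf Result I.} {\it There is an invertible operator $\hat U$ on $\V(\F)$, independent of $\eps$ and $r$, such that
\begin{equation}
G(\z)\Psi=\lim_{\eps\to0}G_\eps(\z)\Psi
\end{equation}
exists for all $\z$ and all $\Psi\in\hat U\V(\Dom)$. The limit is independent of $r$. For plane-waves $G(\z)$ maps $\hat U\V(\Dom)$ into itself.}
\medskip

We now describe $\hat U$ and the limit, and leave the proof of convergence to section \ref{s:reg}. Write $K=K_{IJ}(x^+)x^Ix^J+K_*$, where $K_*$ has no quadratic term, and set
\begin{equation}
\kk_{IJ}=-\chi^2K_{IJ},\qquad \mm=\chi M,\qquad e=\tr\kk-\tr\mm\mm^T .
\end{equation}
We take $K_*=0$ for the moment. Then $G(\z)$ generates a linear transformation $\psi\mapsto A_\z\psi$ of the transverse modes, given by
\begin{align}
\Pi&\mapsto-\del(f\Pi)-\nu_\z\kk X, &
S&\mapsto-(f\del+\tfrac12f')S+\nu_\z\mm\tilde S,\nonumber\\
\Pt&\mapsto\del(\ft\Pt)-\nu_\z\kk X, &
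\tilde S&\mapsto(\ft\del+\tfrac12\ft')\tilde S-\nu_\z\mm^TS,
\label{A}
\end{align}
and $X\mapsto f\Pi+\ft\Pt$. Let $A^0_\z$ be the matrix obtained for $\kk=\mm=0$. The classical Virasoro algebra (appendix \ref{a:long}) reads
\begin{equation}
\dt_\z A_\eta-\dt_\eta A_\z-[A_\z,A_\eta]=A_{[\z,\eta]} .
\label{flat}
\end{equation}

Let $J$ be the matrix equal to $-i$ on annihilation modes and $+i$ on creation modes. Any matrix $B$ is the sum of an even part $B^e$, which commutes with $J$, and an odd part $B^o$, which anticommutes with it. The odd part describes pair creation and annihilation. We say that $B$ has order $s$ if its entries at mode number $n$ are $O(|n|^s)$. The odd part of $A_\z$ has order zero, and this is the difficulty noted in the introduction.

In appendix \ref{a:dress} we construct an odd series $Y$ of order $-1$ such that $U=e^Y$ and
\begin{equation}
B_\z=U^{-1}A_\z U-U^{-1}\dt_\z U
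\label{B}
\end{equation}
have two properties for every $\z$. First, $B^o_\z$ decreases faster than any power of $n$. Second,
\begin{equation}
B^e_\z=(A^0_\z)^e+{\nu_\z\over in}\diag\big(\kk,-\kk\,;\,\mm\mm^T,-\mm^T\mm\big)+O(n^{-2})
\label{Beven}
\end{equation}
in the basis $(\Pi,\Pt\,;S,\tilde S)$. Here a function of $\s$ and $n$ stands for the matrix whose $(n+\kappa,n)$ entry is its $\kappa$-th Fourier coefficient. Since $\dt_\z-B_\z=U^{-1}(\dt_\z-A_\z)U$, the $B_\z$ also satisfy (\ref{flat}).

The operator $\hat U$ is the Bogoliubov transformation with $\hat U^{-1}\psi\hat U=U\psi$. The limit in Result I is
\begin{equation}
\hat U^{-1}G(\z)\hat U=W(\z)+Q_\z,\qquad Q_\z=F_\z+\no(B_\z)+\gamma_\z .
\label{Q}
\end{equation}
Here $F_\z$ comes from the logarithms, the constants and the dilaton terms of (\ref{T}), and $\no(B)$ is the normal ordered quadratic operator generating $B$. The last term is
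\begin{equation}
\gamma_\z=\lim_{N\to\infty}\Big[-\tfrac14\Str_N(JB_\z)-\sum_{n=1}^N{1\over n}\oint\nu_\z e\Big],\qquad
\Str_NB=\sum_{|n|\le N}\str B_{nn},
\label{gamma}
\end{equation}
where $\str$ is the bosonic trace minus the fermionic trace. The free bosons and fermions cancel in $\str(JA^0_\z)_{nn}$ for each $n\neq0$. Hence (\ref{Beven}) gives
\begin{equation}
-\tfrac14\str(JB_\z)_{nn}={1\over2|n|}\oint\nu_\z e+O(n^{-2}),
\label{diag}
\end{equation}
and the limit (\ref{gamma}) exists. Because $B^o_\z$ decreases rapidly, the coefficients of $Q_\z$ map $\Dom$ into itself.

\subsection{Computation of Virasoro anomaly}
\label{ss:Vir}

Put $c_3=\oint(f'''g-\ft'''\gt)$, $c_1=\oint(f'g-\ft'\gt)$ and $\E=\chi^2\MNO{E(X^+,\vec X)}$. By a matrix element of an operator ${\cal O}$ we mean the inner product of a vector in $\Dom$ with a coefficient of $\hat U^{-1}{\cal O}\hat U\Psi$, where $\Psi\in\V(\Dom)$.

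\medskip\noindent{\bf Result II.} {\it The EM tensor satisfies
\begin{equation}
i[G(\z),G(\eta)]=G([\z,\eta])+{26\over12}(c_3+c_1)-{1\over2}\oint(\lambda_\z\nu_\eta-\lambda_\eta\nu_\z)\,\E .
\label{main}
\end{equation}
For plane-waves this is an operator identity on $\hat U\V(\Dom)$. For general polynomial $K$ it holds for matrix elements, with the left factor of a product acting on the bra. In both cases the matrix elements of $[G_\eps(\z),G_{\eps'}(\eta)]$ converge to those of $[G(\z),G(\eta)]$ however $\eps$ and $\eps'$ tend to zero.}
\medskip

Following \cite{m1,m2}, let $\A^R$, $\A^L$ and $\A$ be the amounts by which $[\T(\s),\T(\s')]$, $[\Tt(\s),\Tt(\s')]$ and $[\T(\s),\Tt(\s')]$ differ from two commuting Virasoro algebras with $c=26$. With $\Delta=\s-\s'$, eq.(\ref{main}) says
\begin{equation}
\A^R=-\A^L=\pi i\big[2\E(\s)\dt'(\Delta)+\del\E(\s)\dt(\Delta)\big],\qquad
\A=\pi i\,\del\E(\s)\dt(\Delta).
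\label{local}
\end{equation}
These terms vanish if and only if $E=0$.\footnote{The ``only if'' refers to the definition (\ref{T}), which fixes what is meant by the metric and the dilaton. For a plane-wave $E$ depends only on $x^+$, and one can cancel it by changing $\Phi$ or by adding ${1\over2}\E\ln\chi^2$ to $\dt\T$.} The statement of \cite{m2} is the special case in which $K=-\mu^2\vec x^{\,2}$, $M=\mu\s^{1234}$, $\Phi=0$ and one test function is constant. Off shell, $\A^R$ agrees with eq.(3.23) of \cite{m1}. The ordering rule used there gives $\A^L=\A=\A^R$ instead of (\ref{local}). For plane-waves that is the answer one would get after adding the left-right asymmetric term $\E\ln\Pt^+$ to $\dt\T$.

We now derive (\ref{main}) for $K_*=0$. The rest of Result II is proved in section \ref{s:reg}. For a family of series $Q_\z$, linear in $\z$, write
\begin{equation}
dQ=\dt_\z Q_\eta-\dt_\eta Q_\z-Q_{[\z,\eta]} .
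\end{equation}
The $W(\z)$ have central charge 2, so
\begin{equation}
i[W(\z)+Q_\z,W(\eta)+Q_\eta]-W([\z,\eta])-Q_{[\z,\eta]}
=\tfrac16(c_3+c_1)+dQ+i[Q_\z,Q_\eta].
\label{curv}
\end{equation}
Appendix \ref{a:long} gives
\begin{equation}
dF=c_3+2c_1-\oint(\lambda_\z\nu_\eta-\lambda_\eta\nu_\z)\chi^2\ddot\Phi,
\qquad d\oint\nu e=0 .
\label{dF}
\end{equation}
It remains to find the contribution $\alpha$ of $\no(B_\z)+\gamma_\z$. By Wick's theorem,
\begin{equation}
i[\no(B_\z),\no(B_\eta)]=-\no([B_\z,B_\eta])+\tfrac14\Str\big(J[B^o_\z,B^o_\eta]\big),
\label{wick}
\end{equation}
where the supertrace converges absolutely. The operator terms in $\alpha$ cancel by (\ref{flat}). The same equation, with (\ref{gamma}) and the second relation in (\ref{dF}), gives
$d\gamma=-{1\over4}\lim_N\Str_N(J[B_\z,B_\eta])$. In this supertrace the even-odd terms vanish, and the odd-odd term cancels the last term of (\ref{wick}). Therefore
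\begin{equation}
\alpha=-\tfrac14\lim_{N\to\infty}\Str_N\,[JB^e_\z,B^e_\eta].
\label{alpha}
\end{equation}

This sum telescopes. For band matrices $C$ and $D$ let $u_\kappa(n)=\str(C_{n,n-\kappa}D_{n-\kappa,n})$. Whenever the limits $u_\kappa(\pm\infty)$ exist,
\begin{equation}
\Str_N[C,D]=\sum_\kappa\sum_{|n|\le N}\big[u_\kappa(n)-u_\kappa(n+\kappa)\big]
\ \longrightarrow\ -\sum_\kappa\kappa\,\big[u_\kappa(\infty)-u_\kappa(-\infty)\big].
\label{tele}
\end{equation}
We insert (\ref{Beven}) into (\ref{alpha}). Products of negative total order do not contribute, which leaves two kinds of term. Below $f=\sum f_\kappa e^{i\kappa\s}$, and likewise for other functions.

In the first kind both factors are free. In the right moving sector, at large $|n|$, we have $J=-i\sgn n$ and
\begin{equation}
(A^0_\z)_{n,n-\kappa}=-i\sgn(n)\sqrt{n(n-\kappa)}\,f_\kappa\ \ \hbox{(bosons)},\qquad
-i(n-\tfrac\kappa2)f_\kappa\ \ \hbox{(fermions)}.
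\end{equation}
Hence
\begin{equation}
u_\kappa(n)=8i\sgn(n)\big[n(n-\kappa)-(n-\tfrac\kappa2)^2\big]f_\kappa g_{-\kappa}
=-2i\kappa^2\sgn(n)f_\kappa g_{-\kappa}.
\end{equation}
This contributes $\sum_\kappa(i\kappa)^3f_\kappa g_{-\kappa}=\oint f'''g$ to $\alpha$. For the left movers both $J$ and $A^0$ change sign. The two sectors together give $c_3$.

In the second kind one factor is free and the other is the $1/n$ term of (\ref{Beven}). To leading order $JA^0_\z$ equals $-|n|f$ on right movers and $-|n|\ft$ on left movers, for bosons and fermions alike. The supertrace of the $1/n$ term of $B_\eta$ is $\nu_\eta e/in$ on right movers and $-\nu_\eta e/in$ on left movers. Thus
\begin{equation}
u_\kappa(\pm\infty)=\mp i\,(\ft-f)_\kappa\,(\nu_\eta e)_{-\kappa},
\end{equation}
which contributes $-{1\over2}\oint\lambda_\z\nu_\eta e$. The term with the roles of $\z$ and $\eta$ exchanged has the opposite sign. Altogether
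\begin{equation}
\alpha=c_3-\tfrac12\oint(\lambda_\z\nu_\eta-\lambda_\eta\nu_\z)\,e .
\label{alpha2}
\end{equation}
Substituting (\ref{dF}) and (\ref{alpha2}) in (\ref{curv}), the central terms add up to ${13\over6}(c_3+c_1)$, and $e+2\chi^2\ddot\Phi=\E$. This is (\ref{main}).

The flux enters the anomaly through the term $\mm\mm^T/n$ in (\ref{Beven}). This term is absent from $A_\z$ and is produced by $U$, that is, by the fermion pairs present in the states on which $G(\z)$ is defined.

\subsection{Reduction to light-cone gauge}
\label{ss:lc}

Consider a plane-wave with $E=0$. We keep the notation $\hat U^{-1}G(\z)\hat U=W(\z)+Q_\z$, now including any constant and linear terms of $K$. The degree of a term in a series is the number of oscillators $\Pi^+_n,\Pt^+_n$ that it contains. Let $1+h(x^+)$ and $1+\tilde h(x^+)$ be the terms of degree zero in $Q_{(1,0)}$ and $Q_{(0,1)}$.

For $\z=(-1,1)$ we have $\nu_\z=0$ and $A_\z=\del$. The series $U$ is translation covariant, $\dt_\z U=[\del,U]$, so $B_\z=\del$ as well. Hence $\tilde h-h$ is the free level matching operator. It is independent of $x^+$, and it commutes with $h$ by translation invariance.

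\medskip\noindent{\bf Result III.} {\it There is a series $\Theta=1+(\hbox{terms of positive degree})$, with coefficients acting on $\Dom$, such that ${\cal U}=\hat U\Theta$ satisfies}
\begin{align}
{\cal U}^{-1}\T\,{\cal U}&=\MNO{\Pi^+\Pi^-}-\del^2\ln\Pi^++1+{\Pi^+\over p^+}\,h(x^+),\nonumber\\
{\cal U}^{-1}\Tt\,{\cal U}&=\MNO{\Pt^+\Pt^-}-\del^2\ln\Pt^++1+{\Pt^+\over p^+}\,\tilde h(x^+).
\label{lc}
\end{align}

We first check that the right hand sides obey (\ref{main}) with $\E=0$. Write their smeared sum as $W(\z)+\bar Q_\z$. By appendix \ref{a:long}, the logarithms and constants contribute $2c_3+2c_1$ to $d\bar Q$, which gives $c=26$ in (\ref{curv}). The remaining part of $\bar Q_\z$ is $a_\z h+\tilde a_\z\tilde h$, where $p^+a_\z=\oint f\Pi^+$ and $p^+\tilde a_\z=\oint\ft\Pt^+$. Eq.(\ref{delta}) gives $da=d\tilde a=0$ and $\dt_\z x^+=p^+(a_\z+\tilde a_\z)$. Since $h$ and $\tilde h$ commute and have the same $x^+$-derivative, this part contributes nothing.

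Both $Q$ and $\bar Q$ thus give the same value of (\ref{curv}). Their difference $D_\z=Q_\z-\bar Q_\z$ obeys
\begin{equation}
\dt_\z D_\eta-\dt_\eta D_\z-D_{[\z,\eta]}+i[Q_\z,D_\eta]+i[D_\z,\bar Q_\eta]=0 .
\label{D}
\end{equation}
Let $z_j$ run over the oscillators $\Pi^+_n,\Pt^+_n$ with $n\neq0$, and let $\z_j$ be ${i\over np^+}(e^{in\s},0)$ or ${i\over np^+}(0,e^{-in\s})$ correspondingly. Then $\dt_{\z_j}=\del/\del z_j$ plus terms that do not lower the degree. For constant $\z$ the derivation $\dt_\z$ does not lower the degree.

Suppose that no $D_\z$ has terms of degree below $k$, and let $D^{(k)}_\z$ be the term of degree $k$. The part of (\ref{D}) of degree $k-1$ gives
\begin{equation}
{\del D^{(k)}_{\z_j}\over\del z_l}={\del D^{(k)}_{\z_l}\over\del z_j},\qquad\qquad
{\del D^{(k)}_\eta\over\del z_j}=0\quad\hbox{for constant }\eta .
\end{equation}
For constant $\eta$ we conclude that $D^{(k)}_\eta=0$ if $k>0$. For $k=0$ this holds by the definition of $h$ and $\tilde h$. By the first relation and Euler's identity, $D^{(k)}_{\z_j}=\del\theta_k/\del z_j$ with
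\begin{equation}
\theta_k={1\over k+1}\sum_jz_jD^{(k)}_{\z_j}.
\end{equation}
Each coefficient of $\theta_k$ is a finite sum. Conjugating $W+Q$ to $e^{i\theta_k}(W+Q)e^{-i\theta_k}$ preserves the algebra and changes $Q_\z$ by $-\dt_\z\theta_k$ plus terms of degree above $k$. It therefore removes $D^{(k)}$. Since $\theta_k$ has degree $k+1$, the product $\Theta=e^{-i\theta_0}e^{-i\theta_1}\cdots$ is a well defined series, and (\ref{lc}) follows by induction.

As an application, let $|0\rangle$ be the vacuum of the longitudinal oscillators and take $\Psi(x^+)\in\Dom$. By (\ref{lc}) the state ${\cal U}(|0\rangle\otimes\Psi)$ is annihilated by $L_n$ and $\tilde L_n$ for all $n>0$. It has $L_0=\tilde L_0=1$ exactly when
\begin{equation}
2ip^+\dot\Psi=(h+\tilde h)\Psi,\qquad(\tilde h-h)\Psi=0 .
\end{equation}
By the definition of $h$ and $\tilde h$, these are the light-cone Schr\"odinger equation and the level matching condition, conjugated by the unitary term of degree zero in $\hat U$. Each solution thus gives an exact solution of the Virasoro conditions, also when the background depends on $x^+$.

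\section{Computation with regularized EM tensor}
\label{s:reg}

Here we complete the proofs of Results I and II. Every estimate is made for one coefficient of a series at a time, and holds equally for its $x^+$-derivatives.

We begin with $K_*=0$. Let $R=\diag(r_n)$, and let $\hat B$ denote the symmetrically ordered quadratic operator generating $B$. When the free part of (\ref{T}) is changed from MNO to symmetric order, the bosonic and fermionic constants cancel. The transverse part of $G_\eps(\z)$ is therefore $\widehat{RA_\z R}-\ell_\eps\oint\nu_\z e$. With $Z=U^{-1}\dt_\z U$, eqs.(\ref{weyl}) and (\ref{impl}) give
\begin{gather}
\hat U^{-1}G_\eps(\z)\hat U=W(\z)+F_\z+\no(B_\eps)-\tfrac14\Str(JB_\eps)-\ell_\eps\oint\nu_\z e,\nonumber\\
B_\eps=U^{-1}RA_\z RU-Z=RB_\z R+(RZR-Z)+C_\eps,
\label{split}
\end{gather}
where
\begin{equation}
(C_\eps)_{mn}=\sum_{k,l}(U^{-1})_{mk}(A_\z)_{kl}U_{ln}\,(r_kr_l-r_mr_n).
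\end{equation}
We treat the three terms of $B_\eps$ in turn, using the bounds (\ref{bounds}).

The odd part of $RB_\z R$ tends to $B^o_\z$ in Hilbert-Schmidt norm. Its even part has order one uniformly in $\eps$ and converges entry by entry, so $(RB^e_\z R-B^e_\z)\omega^{-2}\to0$ in operator norm. Thus $\no(RB_\z R)\Psi\to\no(B_\z)\Psi$ for $\Psi\in\Dom$. By (\ref{diag}) and dominated convergence,
\begin{equation}
-\tfrac14\sum_nr_n^2\str(JB_\z)_{nn}-\ell_\eps\oint\nu_\z e\ \longrightarrow\ \gamma_\z .
\end{equation}

The matrix $Z$ has an odd part of order $-1$ and an even part of order $-2$. The odd and even parts of $RZR-Z$ therefore tend to zero in Hilbert-Schmidt norm and in trace norm, respectively.

In $C_\eps$ the term in which both $U$ and $U^{-1}$ are replaced by 1 vanishes. Now $U^{\pm1}-1$ has an odd part of order $-1$ and an even part of order $-2$, while $A_\z$ has an even part of order 1 and an odd part of order 0. The remaining products thus have order 0 if odd and order $-1$ if even. The indices $m,k,l,n$ lie within a bounded distance of each other, so $|r_kr_l-r_mr_n|\le{\rm const}\cdot\eps\,(1+\eps|n|)^{-2}$. It follows that
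\begin{equation}
\|C^o_\eps\|_{\rm HS}=O(\eps^{1/2}),\qquad \|C^e_\eps\|_{\rm trace}=O(\eps|\ln\eps|).
\end{equation}
Only the first term of $B_\eps$ survives, and its limit does not involve $r$. This proves (\ref{Q}).

We now restore $K_*$, and write $G_2$ for the operator just constructed. The additional term in $G_\eps(\z)$ is
\begin{equation}
V_\eps(\z)=\oint\nu_\z O_\eps,\qquad O_\eps=-\tfrac12\chi^2\MNO{K_*(X^+,\vec X_\eps)} .
\end{equation}
Each coefficient of $V_\eps$ is a finite sum of polynomials in the zero modes times Wick monomials with kernels $\dt_{n_1+\dots+n_j,\kappa}\prod_lr_{n_l}|n_l|^{-1/2}$, up to phases. These kernels are square summable even at $\eps=0$, because every power of $\sum_{n\ne0}e^{in\s}/|n|$ is integrable. By the number operator bound of appendix \ref{a:conv}, $V_\eps(\z)$ converges on $\V(\F)$ to an operator $V(\z)$ that preserves $\V(\F)$ and is independent of $r$. The $V(\z)$ commute with each other because the $V_\eps(\z)$ do. For a plane-wave $K_*$ is at most linear, so each coefficient of $\hat U^{-1}V(\z)\hat U$ involves finitely many modes and preserves $\Dom$. This completes the proof of Result I.

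Write $\hat U^{-1}G_\eps(\z)\hat U=W(\z)+Q_{\eps,\z}$. We have shown that the coefficients of $Q_{\eps,\z}$ converge in norm on $\Dom$. So do their adjoints, which are the coefficients of $Q_{\eps,\bar\z}$. A matrix element of $Q_{\eps,\z}Q_{\eps',\eta}$ is then a finite sum of inner products of two norm convergent vectors. It has a joint limit in $(\eps,\eps')$, which proves the last statement of Result II.

It remains to compute the commutator of $G_2$ with $V$. The operator $O_\eps$ is a polynomial in smeared fields, and $i[G_2(\z),X_\eps]=R(f\Pi+\ft\Pt)$. The Leibniz rule and Wick's theorem give
\begin{equation}
i[G_2(\z),\MNO{K_*}]=\dt_\z X^+\MNO{\dot K_*}+\MNO{\del_IK_*\,R(f\Pi^I+\ft\Pt^I)}+b_\eps\,\MNO{\vec\del^{\,2}K_*},
\label{Kvar}
\end{equation}
where $b_\eps$ is the symmetrized contraction of one component of $X_\eps$ with $R(f\Pi+\ft\Pt)$:
\begin{equation}
b_\eps={i\over2}\sum_\kappa(f-\ft)_\kappa e^{i\kappa\s}\sum_n\sgn(n)\,r_nr_{n-\kappa}.
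\end{equation}
Averaging the inner sum with its image under $n\to\kappa-n$ turns it into the finite sum ${1\over2}\sum_n[\sgn n+\sgn(\kappa-n)]r_nr_{n-\kappa}$, which tends to $\kappa$. Hence $b_\eps\to-{1\over2}\lambda_\z$.

In the matrix elements of the ordered products in (\ref{Kvar}) we may set $r_n=1$ term by term. To see this, conjugate by $\hat U$, which replaces $\psi$ by $U\psi$, and bring the result to normal order. The bosonic block of $U-1$ has order $-2$. The new contractions are therefore mode sums with terms $O(|n|^{-3})$ for two $X$'s, and $O(n^{-2})$ for $X$ with $\Pi$ or $\Pt$. The matrix elements of normal ordered monomials between vectors of $\Dom$ decrease faster than any power of the mode numbers. Dominated convergence thus applies to all the sums.

Using $\Pt-\Pi=\del X$, the limit $O$ of $O_\eps$ satisfies
\begin{equation}
i[G_2(\z),O]=\nu_\z O_+-f\del O+\lambda_\z O+\tfrac14\lambda_\z\chi^2\MNO{\vec\del^{\,2}K_*},
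\end{equation}
with $O_+$ independent of $\z$. The identity (\ref{density}) then gives
\begin{multline}
i[G_2(\z),V(\eta)]-i[G_2(\eta),V(\z)]-V([\z,\eta])\\
=-\tfrac12\oint(\lambda_\z\nu_\eta-\lambda_\eta\nu_\z)\,\chi^2\MNO{\big(-\tfrac12\vec\del^{\,2}K_*\big)} .
\end{multline}
This is the contribution of $K_*$ to the last term of (\ref{main}), and Result II is proved.

\section{Conclusion}
\label{s:conclusion}

We have shown that the EM tensor of \cite{m1,m2} is a well defined operator, provided it acts on states that contain the appropriate fermion pairs. On these states its algebra needs no ordering rule and no preferred order of limits. The local anomaly is given by (\ref{local}) for arbitrary $x^+$-dependent null R-R fluxes and dilaton and any polynomial profile. Conformal invariance therefore follows from the supergravity equation alone, whether or not the background has dynamical supercharges. For on-shell plane-waves the EM tensor is similar to (\ref{lc}), which turns solutions of the light-cone theory into solutions of the Virasoro conditions.

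We have not treated NS-NS flux, R-R fluxes that depend on $\vec x$, or states with $p^+=0$. Nor have we shown that the states of subsection \ref{ss:lc} exhaust the BRST cohomology. For profiles of degree above two we make no claim about an invariant domain or about self-adjointness.

\appendix

\section{Conventions and space of states}
\label{a:conv}

The mode expansions are
\begin{gather}
\Pi^\mu=\sum_n\Pi^\mu_ne^{in\s},\quad \Pt^\mu=\sum_n\Pt^\mu_ne^{-in\s},\quad
S=\sum_nS_ne^{in\s},\quad\tilde S=\sum_n\tilde S_ne^{-in\s},\nonumber\\
X^\mu=x^\mu+i\sum_{n\ne0}{1\over n}\big(\Pi^\mu_ne^{in\s}+\Pt^\mu_ne^{-in\s}\big),\qquad\Pi^\mu_0=\Pt^\mu_0=p^\mu .
\end{gather}
We have $[x^\mu,p^\nu]=i\eta^{\mu\nu}$, $[\Pi^\mu_m,\Pi^\nu_n]=m\eta^{\mu\nu}\dt_{m+n,0}$ and $\{S^a_m,S^b_n\}=\dt^{ab}\dt_{m+n,0}$, with $\eta^{+-}=1$ and the same relations for the left movers. The symbol $\del$, like a prime, denotes the $\s$-derivative.

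\paragraph{Longitudinal sector.} A series is an arbitrary formal sum of monomials in the commuting variables $\Pi^+_n,\Pt^+_n$ ($n\ne0$), with coefficients smooth in $x^+$. Functions of $X^+,\Pi^+,\Pt^+$ are defined by Taylor expansion about $(x^+,p^+,p^+)$. The derivations act by
\begin{equation}
\dt_\z X^+=f\Pi^++\ft\Pt^+,\qquad\dt_\z\Pi^+=-\del(f\Pi^+),\qquad\dt_\z\Pt^+=\del(\ft\Pt^+),
\label{delta}
\end{equation}
and satisfy $[\dt_\z,\dt_\eta]=\dt_{[\z,\eta]}$.

An element of $\V(\Dom)$ is a polynomial in $\Pi^-_{-n},\Pt^-_{-n}$ and a formal power series in $\Pi^+_{-n},\Pt^+_{-n}$ ($n>0$), whose coefficients are smooth functions of $x^+$ with values in $\Dom$. The space $\V(\F)$ is defined in the same way. Positive modes act as derivatives, and $p^-=-i\del/\del x^+$. When a series or $W(\z)$ acts on such a state, each coefficient of the result is a finite sum. A longitudinal Fock state used as a bra picks out finitely many coefficients, so the formal expansion involves no approximation.

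\paragraph{Transverse sector.} We collect the modes into
\begin{equation}
\psi_n=\big(|n|^{-1/2}\Pi^I_n,\ |n|^{-1/2}\Pt^I_{-n}\,;\ S^a_n,\ \tilde S^a_{-n}\big)\quad(n\ne0),\qquad
\psi_0=(x^I,p^I\,;S^a_0,\tilde S^a_0).
\end{equation}
The matrix $J$ is diagonal in $n$. On both bosons and fermions it is
\begin{equation}
J_n=i\sgn(n)\begin{pmatrix}-1&0\\0&1\end{pmatrix}\quad(n\ne0),\qquad
J_0=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
The choice of $J_0$ only selects an oscillator basis for the zero modes. The symbol $\no$ refers to normal order with respect to $J$, whereas colons leave the zero modes in symmetric order. Let $\N$ be the number operator, and let $H_0$ be the free energy with frequencies $\omega_n=\max(1,|n|)$. Then $\F$ and $\Dom$ are the common domains of all powers of $\N$ and of $H_0$, respectively.

Every coefficient of a matrix series in this paper is a band matrix, meaning that $B_{mn}=0$ for large $|m-n|$. The series has order $s$ if each coefficient and each of its $x^+$-derivatives obeys $\|B_{mn}\|\le C\omega_n^s$, locally uniformly in $x^+$. Orders add under multiplication and are preserved by $\dt_\z$.

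We call $B$ Hamiltonian if it is generated by a quadratic expression, $i[\hat B,\psi]=B\psi$. We call it real if this expression is hermitian, with $(\Pi_n^+)^\dagger=\Pi^+_{-n}$ and likewise for $\Pt^+_n$. Let $\mathfrak g$ be the Lie algebra of Hamiltonian matrices with odd part of order $-1$ and even part of order $-2$. For $B,C\in\mathfrak g$ the symmetrically ordered operators act on $\F$, and Wick's theorem gives
\begin{equation}
\hat B=\no(B)-\tfrac14\Str(JB),\qquad i[\hat B,\hat C]=-\widehat{[B,C]} .
\label{weyl}
\end{equation}

We use the standard number operator bound \cite{fock}: a Wick monomial $w$ of degree $j$ with a square summable kernel of norm $\|w\|_2$ obeys
$\|(\N+1)^kw\Psi\|\le C_{jk}\|w\|_2\|(\N+1)^{k+j/2}\Psi\|$. For quadratic operators we need
\begin{equation}
\|\no(B^o)\Psi\|\le C\|B^o\|_{\rm HS}\|(\N+1)\Psi\|,\qquad
\|\no(B^e)\Psi\|\le C\|B^e\omega^{-2}\|\,\|(H_0+1)^3\Psi\| .
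\label{bounds}
\end{equation}
The first is the case $j=2$. The second holds because $\no(B^e)$ is a sum of one-particle operators and $\N\le H_0$. A band matrix of finite order with rapidly decreasing odd part gives an operator $\no(B)$ that preserves $\Dom$. Indeed its even part changes $H_0$ by a bounded amount, and its odd part remains Hilbert-Schmidt after any number of commutators with $H_0$.

\section{Longitudinal and classical parts of Virasoro algebra}
\label{a:long}

\paragraph{Densities of weight $(1,1)$.} Suppose that the variation of $O$ has the form $D_\z O=\nu_\z O_+-f\del O+\lambda_\z O$, with $O_+$ independent of $\z$. Then
\begin{equation}
\oint\big(\nu_\eta D_\z O-\nu_\z D_\eta O\big)=\oint\nu_{[\z,\eta]}O .
\label{density}
\end{equation}
The terms with $O_+$ cancel, and the rest follows by partial integration from
$\lambda_\z\nu_\eta-\lambda_\eta\nu_\z-\del(\ft g-f\gt)=\nu_{[\z,\eta]}$.

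Under (\ref{delta}) and the free part of (\ref{A}), the quantities $e$ and $O={1\over2}X\kk X+iS\mm\tilde S$ vary in this way. The first gives $d\oint\nu e=0$. For the second, the Poisson bracket of $\oint\nu_\z O$ with $\oint\nu_\eta O$ is antisymmetric and depends only on the product $\nu_\z\nu_\eta$, so it vanishes. By (\ref{density}), adding $\oint\nu_\z O$ to the free classical generators then preserves their algebra. Acting on $\psi$, that algebra is (\ref{flat}).

\paragraph{Logarithms and constants.} From $\dt_\z\ln\Pi^+=-f'-f\del\ln\Pi^+$ and $\dt_\z\ln\Pt^+=\ft'+\ft\del\ln\Pt^+$ we find
\begin{equation}
d\oint\big(f\del^2\ln\Pi^++\ft\del^2\ln\Pt^+\big)=-2c_3,\qquad
d\oint\nu=-\oint\nu_{[\z,\eta]}=2c_1 .
\label{logs}
\end{equation}

\paragraph{Dilaton.} On functions of $X^+,\Pi^+,\Pt^+$ we have $\del_-=\dt_{(1,0)}$, $\del_+=\dt_{(0,1)}$ and $\del=\del_+-\del_-$. In particular $\del_+\del_-\Phi=\chi^2\ddot\Phi$. Eq.(\ref{delta}) gives
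\begin{equation}
\dt_\z\del_-^2\Phi=(f\del_-+\ft\del_+)\del_-^2\Phi-2f'\del_-^2\Phi+f''\del_-\Phi,
\end{equation}
and the variation of $\del_+^2\Phi$ follows by exchanging left and right and reversing $\s$. Let $\phi_\z=\oint(f\del_-^2\Phi+\ft\del_+^2\Phi)$. For $\z=(f,0)$ and $\eta=(g,0)$,
\begin{equation}
d\phi=\oint(fg'-f'g)\big(\del_-^2\Phi+\del\,\del_-\Phi\big)=\oint(fg'-f'g)\chi^2\ddot\Phi .
\end{equation}
For $\z=(f,0)$ and $\eta=(0,\gt)$,
\begin{equation}
d\phi=\oint f\gt\,(\del_+-\del_-)\del_+\del_-\Phi=-\oint(f\gt)'\chi^2\ddot\Phi .
\end{equation}
The left-left case is the mirror image of the first. In all cases $d\phi=\oint(\lambda_\z\nu_\eta-\lambda_\eta\nu_\z)\chi^2\ddot\Phi$. Together with (\ref{logs}) this gives (\ref{dF}).

\section{Construction of the Bogoliubov transformation}
\label{a:dress}

Let $\z_0=(1,1)$. The matrix $A_{\z_0}-\omega J$ has order zero. For any odd matrix $C$,
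\begin{equation}
[\omega J,C]_{mn}=(\omega_m+\omega_n)J_mC_{mn}.
\label{ad}
\end{equation}
This map is invertible on odd matrices. Its inverse lowers the order by one and preserves the properties of being Hamiltonian and real.

\paragraph{Time translations.} We construct real odd Hamiltonian series $Y_j$ of order $-j$ recursively. Suppose that for $Y=Y_1+\dots+Y_{j-1}$ the odd part of $B_{\z_0}$ has order $1-j$. This is true for $j=1$. Define $Y_j$ by $[\omega J,Y_j]=-B^o_{\z_0}$. Adding $Y_j$ to $Y$ changes $B_{\z_0}$ by $[\omega J,Y_j]$ plus terms of order $-j$, so the new odd part has order $-j$.

By translation covariance, the coefficient in $Y_j$ of a monomial of world-sheet momentum $\kappa$ is supported on $m-n=\kappa$. In particular the term of degree zero is diagonal in $n$ and bounded. The exponential series for $e^Y$ therefore converges for each coefficient and gives a band matrix.

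We sum the $Y_j$ by Borel's method. For a given monomial, delete the rows and columns of $Y_j$ with $|n|\le N_j$. Choose $N_j$ so large that the remaining entries and their first $j$ derivatives are bounded by $2^{-j}\omega_n^{1-j}$ for $|x^+|\le j$, and use the same $N_j$ for the conjugate monomial. The sum $Y$ of the truncated terms is real, odd, Hamiltonian and translation covariant. For every $k$ it differs from $Y_1+\dots+Y_k$ by a series of order $-k-1$. Hence $B^o_{\z_0}$ has order $-k$ for every $k$.

\paragraph{All conformal transformations.} The same $Y$ works for every $\z$. The odd part of (\ref{flat}), for the matrices $B$ and with $\eta=\z_0$, is
\begin{equation}
[B^e_{\z_0},B^o_\z]=\dt_{\z_0}B^o_\z+B^o_{[\z,\z_0]}-\dt_\z B^o_{\z_0}+[B^e_\z,B^o_{\z_0}] .
\end{equation}
The last two terms decrease rapidly, and $B^e_{\z_0}-\omega J$ has order zero. If all the $B^o_\z$ have order $s$, then so does $[\omega J,B^o_\z]$, and by (\ref{ad}) all the $B^o_\z$ have order $s-1$. Starting from $s=0$, we conclude that they decrease faster than any power.

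\paragraph{The even part.} At large $|n|$ even matrices preserve chirality and odd ones reverse it. For the bosons $X=(\Pt-\Pi)/in$, so the mass term in (\ref{A}) has order $-1$, with even part $(\nu_\z/in)\diag(\kk,-\kk)$ to leading order. The bosonic block of $Y$ then has order $-2$ and does not affect $B^e_\z$ at order $-1$.

For the fermions, (\ref{A}) and (\ref{ad}) give
\begin{equation}
A^o_\z=\nu_\z\begin{pmatrix}0&\mm\\-\mm^T&0\end{pmatrix},\qquad
Y={1\over in}\begin{pmatrix}0&\mm\\ \mm^T&0\end{pmatrix}+O(n^{-2}).
\end{equation}
Since $A^e_\z=in\diag(-f,\ft)+O(1)$, we have $[A^e_\z,Y]=-A^o_\z+O(n^{-1})$. The even part of $U^{-1}\dt_\z U$ has order $-2$. Expanding (\ref{B}) and dropping terms of order $-2$,
\begin{align}
B^e_\z&=A^e_\z+[A^o_\z,Y]+\tfrac12[[A^e_\z,Y],Y]=A^e_\z+\tfrac12[A^o_\z,Y]\nonumber\\
&=A^e_\z+{\nu_\z\over in}\diag(\mm\mm^T,-\mm^T\mm).
\end{align}
This proves (\ref{Beven}).

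\paragraph{Action on states.} Put $\hat U=e^{-i\hat Y}$. The term of degree zero in $\hat Y$ is a hermitian pair operator with a Hilbert-Schmidt kernel. Such an operator is essentially self-adjoint on the vectors of finite particle number, and its unitary group implements the corresponding linear transformation \cite{fock}. The group preserves $\F$, because the commutator of its generator with $(\N+1)^k$ is bounded by a multiple of $(\N+1)^k$.

Each higher coefficient of $\hat U$, and each $x^+$-derivative, is a finite sum of terms of the Dyson expansion about this group. It preserves $\F$ by the number operator bound. Thus $\hat U$ is invertible on $\V(\F)$, with inverse $e^{i\hat Y}$. Integrating (\ref{weyl}) gives $e^{it\hat Y}\hat Be^{-it\hat Y}=\widehat{e^{-tY}Be^{tY}}$ for $B\in\mathfrak g$. Together with $\hat U^{-1}\dt_\z\hat U=-i\int_0^1dt\,e^{it\hat Y}\dt_\z\hat Ye^{-it\hat Y}$, this yields
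\begin{equation}
\hat U^{-1}\psi\hat U=U\psi,\qquad
\hat U^{-1}\hat B\hat U=\widehat{U^{-1}BU},\qquad
\hat U^{-1}W(\z)\hat U=W(\z)-\widehat{U^{-1}\dt_\z U}.
\label{impl}
\end{equation}
The matrices $RA_\z R$ and $U^{-1}\dt_\z U$ used in section \ref{s:reg} both lie in $\mathfrak g$.

\end{document}
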